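# Janson's log-normal conjecture for spanning trees, perfect matchings and Hamilton cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Janson determined the limiting distributions of the numbers of spanning trees, perfect matchings and Hamilton cycles in random graphs of average degree $\Omega(\sqrt n)$. He conjectured that these numbers are log-normal in sparser graphs. We prove the conjecture for all three structures, in both $G(n,m)$ and $G(n,p)$, down to the exact thresholds for their existence. At the hitting time, we show that the logarithm of the count has Gumbel fluctuations.

## 1. Introduction

Let $N=\binom n2$. Let $\mathcal F$ be one of the following families of $s$-edge subgraphs of $K_n$, and let $X$ be the number of members of $\mathcal F$ contained in a random graph.

| $\mathcal F$ | $s$ | $r$ | $c$ |
|---|---|---|---|
| spanning trees | $n-1$ | $1$ | $11/12$ |
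| perfect matchings ($n$ even) | $n/2$ | $1$ | $1/3$ |
| Hamilton cycles | $n$ | $2$ | $5/3$ |

Write $d=2m/n$ for $G(n,m)$ and $d=(n-1)p$ for $G(n,p)$. It is classical [1] that $X>0$ with high probability (whp) if and only if
$$d-\log n-(r-1)\log\log n\to\infty. \tag{T}$$

### Previous results

Janson [10] proved the following for all three families.

* In $G(n,m)$ with $n^{3/2}\ll m\le N/2$, the count $X$ is asymptotically normal and $X/\mathbb EX\to1$ in probability. For $m=\Theta(n^{3/2})$ it is asymptotically log-normal.
* In $G(n,p)$ with $p=\Omega(n^{-1/2})$ bounded away from $1$, it is asymptotically log-normal. If $p\to0$, the statement is $(\log X-\log\mathbb EX+\tau^2/2)/\tau\Rightarrow\mathcal N(0,1)$, where $\tau^2=s^2/(Np)$.

He conjectured that log-normality persists for smaller $m$ and $p$. Gao [6, §1.1] records the conjecture as open. Glebov and Krivelevich [7, §3] also pose the problem for Hamilton cycles.

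For Hamilton cycles in the whole range (T), the best previous result I know is $X=n!\,p^ne^{o(n)}$ whp [7]. The same paper gives $X=(\log n/e)^ne^{o(n)}$ at the hitting time, improving on Cooper and Frieze [3]. I know of no previous limit law for any of the three counts under (T) with $d=o(\sqrt n)$.

### New results

**Theorem 1.** Let $G=G(n,m)$, where $m=O(n^{3/2})$ and (T) holds. Let $d_v$ be the degree of $v$, and put
$$\sigma^2=\frac{r^2n^3}{8m^2},\qquad Y=\sum_v(d_v-d)^2.$$
There are deterministic numbers $\alpha_m=\log\mathbb EX-(\frac12+o(1))\sigma^2$ such that
$$\log X=\alpha_m-\frac r{2d^2}(Y-\mathbb EY)+o_{\mathbb P}(\sigma)
\qquad\text{and}\qquad
\frac{\log X-\alpha_m}{\sigma}\Rightarrow\mathcal N(0,1).$$

**Theorem 2.** Let $G=G(n,p)$, where $p=O(n^{-1/2})$ and (T) holds. Then $(\log X-\alpha)/\tau\Rightarrow\mathcal N(0,1)$ for deterministic numbers
$$\alpha=\log\mathbb EX-\frac{\tau^2}2-\frac{c+o(1)}{np^2}.$$
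In particular, Janson's centring $\log\mathbb EX-\tau^2/2$ remains valid if and only if $p\gg n^{-2/3}$.

**Theorem 3.** Let $X^*$ be the first nonzero value of $X$ in the random graph process. Let $m_1=\lfloor\frac n2(\log n+(r-1)\log\log n)\rfloor$. For every real $x$,
$$\mathbb P\Big(\frac{\log n}{s}\log\frac{X^*}{\mathbb EX(G(n,m_1))}\le x\Big)\to e^{-e^{-x}}.$$

The centring $\alpha_m$ is defined as an expectation in Section 2. We do not give a closed formula for it with error $o(\sigma)$ throughout the range.

### Method

We start from an idea of James, Larson, Montealegre and Salmon [9]. They use electrical networks to bound the probability that an edge lies in a random spanning tree. This controls unions of independent trees. They conclude that $\log X$ follows a simple statistic, the number of edges, and inherits its limit behaviour.

Their argument uses moments of $X$, which in sparse graphs are dominated by atypical graphs. We instead sample members of $\mathcal F$ inside the random graph and determine their edge probabilities to second order. For trees, electrical networks suffice. For matchings and cycles, we use the union of two independent samples (Lemma 6), followed by an exchange of two neighbourhoods (Lemma 9). A Poincaré inequality then shows that $\log X$ follows $Y$.

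Several ingredients come from other work. Tracking $\log X$ under edge deletion is from Johansson, Kahn and Vu [11]. Lemmas 5 and 6 adapt ideas of Cuckler and Kahn [4] and Kahn [12], in particular Kahn's use of random thinning to pass from edges to non-edges. For first-order edge probabilities of perfect matchings in regular robust expanders, see [8]. For approximating resistances by inverse degrees, see [14].

## 2. Conventions and the main estimate

In Sections 2–6 we assume $\frac12\log n\le d\le n^{2/3}$ and $p=m/N$. Estimates are proved for arbitrary sequences $m(n)$, so they are uniform in this range. We write $V=[n]$, and $C$ denotes an absolute constant that may change from line to line.

An event holds *with overwhelming probability* (wop) if it fails with probability $O(n^{-K})$ for every $K$. Since $\mathbb P(e(G(n,p))=m)\ge1/(N+1)$, such statements pass from $G(n,p)$ to $G(n,m)$. They also survive conditioning on the presence of boundedly many given edges. An event is *rare* if its probability is $O(d^{-K})$ for every $K$.

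We use Chernoff bounds for binomial and hypergeometric variables. Such a variable with mean $O(d)$ has variance $O(d)$ and fourth central moment $O(d^2)$. Call a vertex *small* if its degree is below $d/100$, and *large* otherwise. A given vertex is small with probability at most $e^{-0.9d}$.

To avoid zero counts, we give non-edges a tiny weight. Put $\varepsilon=n^{-20}$, and let $w_e=1$ for $e\in G$ and $w_e=\varepsilon$ otherwise. Define
$$w(H)=\prod_{e\in H}w_e,\qquad W=\sum_{H\in\mathcal F}w(H),\qquad \alpha_m=\mathbb E\log W(G(n,m)).$$
Let $\mu$ be the probability measure $w(H)/W$ on $\mathcal F$, and let $\mu_e=\mu(e\in H)$. Let $J=\sum_{e\notin G}\mu_e$ be the mean number of non-edges used.

**Proposition 4.** Let $G=G(n,m)$.

(a) Wop, $\mu_{xy}\le Cw_{xy}/d$ for all large $x\ne y$, and
$$J\le C\varepsilon n^2/d+2\,\#\{\text{small vertices}\}.$$

(b) If $uv$ is a uniformly random edge of $G$, then
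$$\mathbb E\Big(\mu_{uv}-\frac sm+\frac{r(d_u+d_v-2d)}{d^2}\Big)^2=o(d^{-3}).$$

Part (a) implies
$$\mathbb EJ=O(nd^{-20}). \tag{1}$$

## 3. Proposition 4 for spanning trees

Regard the $w_e$ as conductances. Kirchhoff's formula and Dirichlet's principle [15] give $\mu_{uv}=w_{uv}\mathcal R_{uv}$, where
$$\mathcal R_{uv}=\max_{h\in\mathbb R^V}\Big(2(h_u-h_v)-\sum_{\{x,y\}}w_{xy}(h_x-h_y)^2\Big). \tag{2}$$

Let $A$ be the adjacency matrix of $G(n,p)$. For every $K$ there is $C_K$ such that $\|A-\mathbb EA\|\le C_K\sqrt d$ with probability at least $1-n^{-K}$ [13, Theorem 5.2]. Hence this norm is at most $d^{2/3}$ wop.

Also, wop every vertex has fewer than $k=\lceil\sqrt d\rceil$ small neighbours. Indeed, consider the edges leaving a vertex together with $k$ of its neighbours. A union bound gives failure probability at most $n(np\,e^{-0.9d})^k$.

Assume both properties, and let $L$ be the set of large vertices. Shift $h$ so that $\sum_{x\in L}h_x=0$. Then
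$$\sum_{xy\in G[L]}(h_x-h_y)^2\ge\sum_{x\in L}(d_x-2d^{2/3})h_x^2.$$
For large $u\ne v$, (2) therefore gives
$$\mathcal R_{uv}\le\frac1{d_u-2d^{2/3}}+\frac1{d_v-2d^{2/3}}=\frac1{d_u}+\frac1{d_v}+O(d^{-4/3}). \tag{3}$$
Comparison with the network in which all conductances equal $\varepsilon$ gives $\mathcal R_{xy}\le2/(\varepsilon n)$ for every pair. So the non-edges at any one vertex contribute at most $2$ to $J$. This proves (a).

For an edge $uv$, take $h_u=1/(d_u+2)$, $h_v=-1/(d_v+2)$ and $h=0$ elsewhere. The sum in (2) is at most $(d_u+2)h_u^2+(d_v+2)h_v^2$. Hence
$$\Delta_{uv}:=\mu_{uv}-\frac1{d_u+2}-\frac1{d_v+2}\in[0,1].$$
Since $\sum_e\mu_e=n-1$, we have $\sum_{e\in G}\Delta_e\le\sum_v2/(d_v+2)$. Thus $\mathbb E\Delta_e=O(d^{-2})$ for a random edge $e$.

By (3), $\Delta_e=O(d^{-4/3})$ outside a rare event, so $\mathbb E\Delta_e^2=O(d^{-10/3})$. Finally, $1/(d_u+2)=1/d-(d_u-d)/d^2$ up to an error of $L^2$ norm $O(d^{-2})$, and $s/m=2/d+O(d^{-2})$. This proves (b). ∎

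## 4. Matchings and cycles: first-order estimates

In Sections 4 and 5, $\mathcal F$ consists of perfect matchings ($r=1$) or Hamilton cycles ($r=2$), so $s=rn/2$.

For $U\subset V$, let $\Omega_U$ be the set of fixed-point-free involutions of $V\setminus U$ if $r=1$, and the set of permutations of $V\setminus U$ with a single cycle if $r=2$. Identify a permutation $\pi$ with its set of arcs $x\to\pi(x)$. For a set $S$ of arcs, let $E(S)$ be the set of underlying unordered pairs.

A *constraint* is a pair $(U,S)$ with $|U|\le5$ and $|S|\le3$ such that some member of $\Omega_U$ contains $S$. Put
$$Z_U(S)=\sum_{\pi\in\Omega_U,\ \pi\supseteq S}\ \prod_{e\in E(\pi)\setminus E(S)}w_e.$$
This depends only on $G-U$, and it does not depend on which pairs of $E(S)$ are edges. We omit $U$ or $S$ when empty. Thus
$$Z=rW,\qquad \mu_{xy}=r\,w_{xy}Z(x\to y)/Z.$$

In this section only, $\varepsilon$ may be either $n^{-20}$ or $\varepsilon_0=p/\log^2n$. Put $\Lambda=s\log(d/e)$, and consider the hypothesis
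$$\text{for some }\delta_n\to0,\text{ wop }\ \log Z\ge\Lambda-\delta_nn\ \text{ in }G(n,p). \tag{H}$$
We first derive consequences of (H), and then verify it in Lemma 8.

**Lemma 5.** Let $G$ be any graph with $(1+o(1))m$ edges and $\log Z\ge\Lambda-o(n)$. For a constraint $(U,S)$, let $\nu$ be the probability measure proportional to the summands of $Z_U(S)$, and let $\nu_{xy}=\nu(\pi(x)=y)$. Then, uniformly over constraints,
$$\sum_{x\ne y\in V\setminus U}|\nu_{xy}-w_{xy}/d|=o(n).$$

*Proof.* We can turn any $\pi\in\Omega_\emptyset$ into a member of $\Omega_U$ containing $S$ by changing $O(1)$ arcs. For cycles, bypass the vertices of $U$ and of $S$, and then insert the paths of $S$. For matchings, remove the pairs meeting those vertices, add $E(S)$, and match the leftover vertices. This map is at most $n^{O(1)}$-to-one and changes weights by a factor of at most $n^{O(1)}$. Hence $\log Z_U(S)\ge\Lambda-o(n)$.

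Let $B$ be a matrix indexed by $V\setminus U$, with entries in $[0,1]$ and mean row sum $b$. We claim that
$$\sum_{\pi\in\Omega_U}\prod_xB_{x\pi(x)}^{r/2}\le(b/e+C\sqrt b)^{r(n-|U|)/2}. \tag{4}$$
Brégman's theorem [2] bounds the permanent of a 0–1 matrix with positive row sums $k_x$ by $\prod_x(k_x!)^{1/k_x}$. So every 0–1 matrix has permanent at most $\prod_x(k_x/e+C\sqrt{k_x})$. Apply this to a matrix of independent Bernoulli$(B_{xy})$ entries and take expectations. Concavity and the AM–GM inequality give
$$\operatorname{per}B\le(b/e+C\sqrt b)^{n-|U|}.$$
This proves (4) for $r=2$. For $r=1$, the left side of (4) is at most the weighted number of perfect matchings for the symmetric matrix $(B+B^T)/2$. The square of that number is the contribution to the permanent of permutations with only even cycles. So (4) holds in this case too.

Let $D$ be the set of arcs with $\nu_{xy}<w_{xy}/d$, and put $\lambda=\sum_Dw_{xy}/(nd)$. The total weight of all arcs in $V\setminus U$ is $(1+o(1))nd$, so $\lambda\le1+o(1)$. Fix $t\in(0,1)$. Let $B$ have zero diagonal, with $B_{xy}=e^{-t}w_{xy}$ on $D$ and $B_{xy}=w_{xy}$ on the other arcs.

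The logarithm of the right side of (4) is at most $\Lambda-s(1-e^{-t})\lambda+o(n)$. By Jensen's inequality, the logarithm of the left side is at least $\Lambda-\frac{rt}2\sum_D\nu_{xy}-o(n)$. Therefore
$$\sum_D\nu_{xy}\ge(1-t)\lambda n-o(n).$$
As $t$ is arbitrary, $\sum_D(w_{xy}/d-\nu_{xy})=o(n)$. Both $\sum\nu_{xy}$ and $\sum w_{xy}/d$ equal $n+o(n)$, so the lemma follows. ∎

Let $(U,S)$ be a constraint with $|S|\le2$. An arc $f$ in $V\setminus U$ is *free* if it avoids the vertices of $S$. For a free arc put
$$R(f)=d\,Z_U(S+f)/Z_U(S).$$
Call $f$ *$\eta$-good* if it is free and $|R(f)-1|\le\eta$. For a free arc $x\to y$ with $xy\in G$ we have $R(x\to y)=d\nu_{xy}$. Lemma 5 thus shows that almost all arcs of $G$ are good. We now extend this to all arcs.

**Lemma 6.** Assume (H) and fix $\eta\in(0,1)$. Wop, for every constraint with $|S|\le2$, all but $\eta n^2$ arcs in $V\setminus U$ are $\eta$-good.

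*Proof.* Work in $G(n,p)$ and fix one of the $n^{O(1)}$ constraints. Let $\mathcal E$ be the event that $|e(G)-m|\le m^{2/3}$, that $\log Z\ge\Lambda-\delta_nn$, and that at least $\eta n^2/2$ free arcs are not $\eta$-good. Only $O(n)$ arcs are not free, so it suffices to show that $\mathbb P(\mathcal E)=O(n^{-K})$ for every $K$.

Fix a constant $M\ge20/\eta$. Put each edge of $G$ into a set $T$ independently with probability $q=M/n$. Let $G^-=G\setminus T$, and mark quantities computed in $G^-$ with a superscript minus. For now, fix $G\in\mathcal E$.

Take any constraint $(U,S')$, with measure $\nu$, and put $F(\pi)=(E(\pi)\cap G)\setminus E(S')$. Let $\pi,\pi'$ be independent samples from $\nu$. By Lemma 5,
$$\mathbb E|F(\pi)|=s-o(n),\qquad \mathbb E|F(\pi)\cap F(\pi')|\le2\sum\nu_{xy}^2\le 2n/d+o(n)=o(n).$$
Since $|F(\pi)|\le s$, we have in probability $|F(\pi)|=s-o(n)$ and $|F(\pi)\cup F(\pi')|=2s-o(n)$. The ratio
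$$\rho(S')=Z_U^-(S')/Z_U(S')=\mathbb E_\nu\,\varepsilon^{|T\cap F(\pi)|}$$
therefore satisfies
$$\mathbb E_T\,\rho(S')=\mathbb E\,e^{-q|F(\pi)|}+o(1)=e^{-rM/2}+o(1),$$
$$\mathbb E_T\,\rho(S')^2=\mathbb E\,e^{-q|F(\pi)\cup F(\pi')|}+o(1)=e^{-rM}+o(1).$$
So $\rho(S')\to e^{-rM/2}$ in probability, uniformly in $S'$ and $G\in\mathcal E$.

For a free arc, $R^-(f)=R(f)\rho(S+f)/\rho(S)$. Let $\mathcal B$ be the set of non-edges of $G^-$ that have a free orientation $f$ with $|R^-(f)-1|>\eta/2$. By Markov's inequality, with probability $1-o(1)$ at least $\eta n^2/4$ free arcs satisfy this inequality. In that case $|\mathcal B|\ge\eta n^2/10$.

On the other hand, all but $o(m)$ free arcs of $G$ have $R(f)=1+o(1)$. Moreover, $\rho(S+f)$ is independent of whether the edge underlying $f$ lies in $T$. Thus, for every fixed $\delta>0$, the expected number of free arcs of $T$ with
$$|R(f)-1|>\delta\quad\text{or}\quad|\rho(S+f)-e^{-rM/2}|>\delta$$
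is $o(qm)=o(d)$. Taking $\delta$ small and using the convergence of $\rho(S)$, we get $|T\cap\mathcal B|\le d$ with probability $1-o(1)$. Averaging over $G$ gives
$$(1-o(1))\,\mathbb P(\mathcal E)\le\mathbb P\big(|\mathcal B|\ge\eta n^2/10,\ |T\cap\mathcal B|\le d\big).$$

Now expose $G^-$ first. It determines $\mathcal B$, and each of its non-edges lies in $T$ independently with probability at least $pq$. If $|\mathcal B|\ge\eta n^2/10$, then $|T\cap\mathcal B|$ has conditional mean at least $\eta Md/10\ge2d$. The right side is therefore at most $e^{-\eta Md/80}$. Since $M$ is arbitrary and $d\ge\frac12\log n$, the lemma follows. ∎

**Lemma 7.** Assume (H). Wop the following hold.

(i) $Z_U(S)\le Cd^{-|S|}Z_U$ for every constraint with $|U|\le2$, $|S|\le r$ and all vertices of $S$ large in $G$.

(ii) $Z_{\{u,u'\}}\le Cd^{-r}Z$ for all large $u\ne u'$.

*Proof.* We first show that wop, for every constraint with $|S|\le2$ and all large $u,v\in U$ (possibly equal),
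$$Z_U(S)\le\frac Cd\sum_{\substack{a\in N(u),\ b\in N(v)\\ a\to b\text{ free}}}Z_U(S+(a\to b)). \tag{5}$$

Work in $G(n,p)$. Fix the constraint, the vertices $u,v\in U$, and a small $\eta$. Expose $G-U$. By Lemma 6 we may assume that at most $\eta n^2$ arcs are not $\eta$-good. Call $a$ exceptional if more than $\sqrt\eta\,n$ arcs leaving $a$ are not good. There are at most $\sqrt\eta\,n$ exceptional vertices.

The probability that $u$ has at least $d/300$ neighbours in a given set of at most $\sqrt\eta\,n$ vertices is at most $(1000\sqrt\eta)^{d/300}$, and likewise for $v$. For any $K$, this is below $n^{-K}$ when $\eta$ is small enough. Apply this bound to $u$ and the exceptional set. For each non-exceptional $a$, apply it also to $v$ and the set of $b$ such that $a\to b$ is not good.

Outside these events, if $u$ and $v$ are large, the sum in (5) contains at least $(d/200)^2$ good arcs. Each contributes at least $Z_U(S)/(2d)$. A union bound proves (5), with $C$ independent of $K$. The rest of the proof is deterministic.

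If $r=1$, put $U'=U\cup\{u,v\}$. Then $Z_U(u\to v)=Z_{U'}$, which we bound by (5). Replacing the pair $ab$ by the edges $ua$ and $vb$ injects the terms of the resulting sum into those of $Z_U$, preserving weights. This proves (i) and (ii).

Let $r=2$. Apply (5) with $u=v=x$ and $S=\emptyset$, and insert $x$ between $a$ and $b$. This gives
$$Z_{U\cup\{x\}}\le(C/d)Z_U\qquad(x\notin U\text{ large},\ |U|\le2), \tag{6}$$
which implies (ii).

Next let $|U|\le3$ and $S=S_0+(u\to v)$, where $u,v$ are large and $S_0$ is empty or a single arc avoiding $u,v$. Bypassing $u$ and $v$ gives
$$Z_U(S)=\sum_{(x\to y)\notin S_0}w_{xu}w_{vy}\,Z_{U\cup\{u,v\}}(S_0+(x\to y)).$$
Apply (5) to each nonzero term, and then put $u$ and $v$ back. We obtain
$$Z_U(S)\le\frac Cd\sum_{\substack{a\in N(u),\ b\in N(v)\\ a\to b\text{ free for }(U,S)}}Z_U(S+(a\to b)).$$
In each cycle counted on the right, reverse the segment from $v$ to $a$:
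$$u\to v\to\cdots\to a\to b\quad\longmapsto\quad u\to a\to\cdots\to v\to b.$$
The new cycle determines $a$, $b$ and the old cycle. It contains $S_0$ or its reversal, and its two new edges have weight $1$. Reversing whole cycles shows that $S_0$ and its reversal have the same value of $Z_U$. The sum is therefore at most $2Z_U(S_0)$, and
$$Z_U(S_0+(u\to v))\le(C/d)Z_U(S_0). \tag{7}$$
This proves (i) for one arc and for two disjoint arcs. For a path, use $Z_U(v\to x,\,x\to b)=Z_{U\cup\{x\}}(v\to b)$, followed by (7) and (6). ∎

Lemma 7(i) gives the first bound of Proposition 4(a). The second follows because each vertex lies in $r\le2$ edges of $H$. So (H), for either value of $\varepsilon$, implies both bounds for that value, in both models.

**Lemma 8.** Hypothesis (H) holds for both values of $\varepsilon$.

*Proof.* Changing the pairs at one vertex changes $\log Z$ by at most $2\log(1/\varepsilon)=O(\log n)$. By Azuma's inequality with vertex exposure, wop $|\log Z-\mathbb E\log Z|\le n^{2/3}$. It therefore suffices to prove $\mathbb E\log Z\ge\Lambda-o(n)$.

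First let $\varepsilon=\varepsilon_0$, and build $\pi$ greedily. For $r=1$, repeatedly match the least unmatched vertex to another unmatched vertex. For $r=2$, grow a path from vertex $1$ and close it at the end. Make each choice with probability proportional to the weight of the pair.

Let $D_j$ be the total available weight at the step with $j$ options. Here $j=n-1,n-3,\dots,1$ for $r=1$, and $j=n-1,n-2,\dots,1$ for $r=2$. If $P(\pi)$ is the probability of producing $\pi$, then $w(E(\pi))/P(\pi)\ge\varepsilon_0\prod_jD_j$. The mean of the left side under $P$ is $Z$, so Jensen's inequality gives
$$\mathbb E\log Z\ge\log\varepsilon_0+\sum_j\mathbb E\log D_j.$$

Each step examines only new pairs, so $D_j$ dominates a $\operatorname{Bin}(j,p)$ variable. Also $D_j\ge jp/\log^2n$ always. For $j\ge n/\sqrt d$, Chebyshev's inequality gives $D_j\ge(1-d^{-1/8})jp$ with probability at least $1-d^{-1/4}$. Hence
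$$\sum_j\mathbb E\log D_j\ge\sum_j\log(jp)-O\big(nd^{-1/8}+nd^{-1/4}\log\log n\big)=\Lambda-o(n).$$
This proves (H) for $\varepsilon_0$.

Let $Z^0$ and $J^0$ be the values of $Z$ and $J$ at $\varepsilon_0$. By the remark preceding this lemma, $\mathbb EJ^0=O(n/\log^2n)$. For $\varepsilon=n^{-20}$, the ratio $Z/Z^0$ is the mean of $(\varepsilon/\varepsilon_0)^{|H\setminus G|}$ under the measure $\mu$ at $\varepsilon_0$. Jensen's inequality gives
$$\log Z\ge\log Z^0-20J^0\log n.$$
Taking expectations completes the proof. ∎

This proves Proposition 4(a). From now on $\varepsilon=n^{-20}$.

## 5. Matchings and cycles: the second-order term

Fix distinct vertices $v,u,u'$. Let $\mathbb P^*$ and $\mathbb E^*$ refer to $G(n,m)$ conditioned on containing $vu$ and $vu'$.

**Lemma 9.** $\mathbb E^*(d_u\mu_{vu}-d_{u'}\mu_{vu'})^2=o(1/d)$.

*Proof.* Put $U=\{u,u'\}$ and $V'=V\setminus\{v,u,u'\}$. Let $A=N(u)\cap V'$ and $A'=N(u')\cap V'$, with sizes $k$ and $k'$. Given $G-U$, $k$ and $k'$, the sets $A$ and $A'$ are independent uniform subsets of $V'$ of these sizes. We express $\mu_{vu}$ and $\mu_{vu'}$ as sums of entries of one array determined by $G-U$.

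*Step 1: the array.* For $r=1$, put
$$I=V',\qquad I(A,A')=A',\qquad t(x)=d\,Z_U(v\to x)/Z_U.$$
For $r=2$, put $I=\{(x,a,b)\in V'^3:a\ne b\}$ and
$$I(A,A')=I\cap(A\times A'\times A'),\qquad t(x,a,b)=d^2Z_U(v\to x,\ a\to b)/Z_U.$$
Here $t=0$ if no cycle contains both arcs.

Let $\bar t=\min(t,C)$, where $C\ge1$ is the constant of Lemma 7. Let $t_0$ be the average of $\bar t$ over $I$, and put $g=\bar t-t_0$. All these quantities depend only on $G-U$.

The law of $G-U$ under $\mathbb P^*$ is invariant under relabelling. Apply Lemma 6 to $(U,\emptyset)$ and, if $r=2$, also to the constraints $(U,\{v\to x\})$. It shows that $t(i)\to1$ in probability for a uniformly random $i\in I$. Since $\bar t$ is bounded,
$$\mathbb E^*\frac1{|I|}\sum_{i\in I}g(i)^2=o(1). \tag{8}$$

*Step 2: sampling error.* Put
$$Q=\sum_{i\in I(A,A')}g(i),\qquad Q'=\sum_{i\in I(A',A)}g(i).$$
Condition on $G-U$ and on values $k,k'\le2d$. The indicator $\xi_i$ of $i\in I(A,A')$ is a product of $j=2r-1$ factors of the form $1_{x\in A}$ or $1_{x\in A'}$.

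If $\xi_i$ and $\xi_{i'}$ share no factor, then $\mathbb E\xi_i\xi_{i'}$ equals a constant $c_0\le(3d/n)^{2j}$. If they share $\ell\ge1$ factors, then $\mathbb E\xi_i\xi_{i'}\le(3d/n)^{2j-\ell}$, and for each $i$ there are $O(n^{j-\ell})$ such $i'$. Since $\sum_ig(i)=0$,
$$\mathbb EQ^2=\sum_{i,i'}g(i)g(i')(\mathbb E\xi_i\xi_{i'}-c_0)
\le\sum_ig(i)^2\sum_{i'}|\mathbb E\xi_i\xi_{i'}-c_0|
\le\frac{Cd^{2j-1}}{|I|}\sum_ig(i)^2.$$
The same holds for $Q'$. By (8),
$$\mathbb E^*\big[(Q^2+Q'^2)1_{k,k'\le2d}\big]=o(d^{4r-3}). \tag{9}$$

*Step 3: non-edges.* Let $\phi_x$ be the $\mu$-probability that $H$ uses a non-edge at $x$. As $\sum_x\phi_x\le2J$, symmetry and (1) give $\mathbb E\phi_u=O(d^{-20})$. Let $P_u$ count the two-edge paths of $G$ starting at $u$. Then $\mathbb EP_u\sim d^2$ and $\mathbb EP_u^2=O(d^4)$. By symmetry and Cauchy–Schwarz,
$$\mathbb E^*\phi_{u'}=\mathbb E^*\phi_u=\mathbb E[\phi_uP_u]/\mathbb EP_u=O(d^{-10}). \tag{10}$$

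*Step 4: cancellation.* Outside a rare event, the conclusions of Lemma 7 hold, $k,k'\le2d$, and every vertex of $\{v,u,u'\}\cup A\cup A'$ is large. Assume this. Then $t=\bar t$ on $I(A,A')\cup I(A',A)$.

Consider the permutations $\pi$ with $\pi(v)=u$ that use no non-edge at $u$ or $u'$. If $r=1$, these match $u'$ to some $x\in A'$. If $r=2$, those containing $v\to u\to u'$ or $u'\to v\to u$ have total weight $O(d^{-2}Z)$, by Lemma 7(i). The others contain $v\to u\to x$ and $a\to u'\to b$ for a unique $(x,a,b)\in I(A,A')$. In both cases, removing $u$ and $u'$ gives
$$\mu_{vu}=\kappa\big(t_0|I(A,A')|+Q\big)+O(d^{-2}+\phi_u+\phi_{u'}),\qquad \kappa=\frac{rZ_U}{d^rZ}.$$
By Lemma 7(ii), $\kappa=O(d^{-2r})$. The same formula holds for $\mu_{vu'}$, with $I(A',A)$ and $Q'$.

Writing $(k)_r$ for the falling factorial, we have
$$(k-r+1)|I(A,A')|=(k)_r(k')_r=(k'-r+1)|I(A',A)|.$$
So the terms containing $t_0$ cancel in $(k-r+1)\mu_{vu}-(k'-r+1)\mu_{vu'}$. Also $d_u=k+O(1)$, $d_{u'}=k'+O(1)$, and both edge probabilities are $O(1/d)$. Hence
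$$|d_u\mu_{vu}-d_{u'}\mu_{vu'}|\le C\big(d^{1-2r}(|Q|+|Q'|)+d^{-1}+d\phi_u+d\phi_{u'}\big).$$
By (9) and (10), the contribution to the mean square is $o(1/d)$. On the rare event, bound the left side by $d_u+d_{u'}$ and use Cauchy–Schwarz. ∎

*Proof of Proposition 4(b).* By symmetry we may fix $v,u$ and condition on $vu\in G$. Discard the rare event that $v$ or one of its neighbours has degree outside $[d/2,2d]$. All errors below are measured in $L^2$ on the remaining event.

For $x\in N(v)$ put $y_x=d_x\mu_{vx}$, and let $h=\sum_{x\in N(v)}1/d_x\in[\frac14,4]$. Let $\psi=\sum_{x\notin N(v)\cup\{v\}}\mu_{vx}\le r\phi_v$. The argument for (10), with $d_v$ in place of $P_u$, gives $\psi=O(d^{-5})$. Since $H$ has degree $r$ at $v$,
$$y_uh-r+\psi=\sum_{x\in N(v)}\frac{y_u-y_x}{d_x}.$$
The square of the right side is at most $(8/d)\sum_{x\in N(v)}(y_u-y_x)^2$. By Lemma 9, this has expectation at most $(8/d)\cdot np\cdot o(1/d)=o(1/d)$. Thus $y_u=r/h+o(d^{-1/2})$.

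Next,
$$h-\frac{d_v}d=-\frac1{d^2}\sum_{x\in N(v)}(d_x-d)+\sum_{x\in N(v)}\frac{(d_x-d)^2}{d^2d_x}.$$
Condition on $N(v)$. Each $d_x-1$ is then hypergeometric with mean $d+O(1)$, so the last sum is $O(1/d)$. Moreover, $\sum_{x\in N(v)}d_x=d_v+2e_1+e_2$, where $e_1$ counts the edges inside $N(v)$ and $e_2$ counts the edges of $G-v$ leaving $N(v)$. Both are hypergeometric with variance $O(d^2)$. Hence $\sum_{x\in N(v)}(d_x-d)=O(d)$, and $h=d_v/d+O(1/d)$.

It follows that
$$\mu_{vu}=\frac{rd}{d_ud_v}+o(d^{-3/2})=\frac rd-\frac{r(d_u+d_v-2d)}{d^2}+o(d^{-3/2}).$$
Since $s/m=r/d$, this is (b). ∎

## 6. The distribution of $\log W$

We return to all three families.

Let $G=G(n,m)$, let $e=uv$ be a uniform edge, and let $e'$ be a uniform non-edge. The Bernoulli–Laplace chain $G\mapsto G'=G-e+e'$ has spectral gap $N/(m(N-m))\ge1/m$ [5]. For a graph function $f$, write $Df=f(G)-f(G-e)$. The pairs $(G,e)$ and $(G',e')$ have the same law, and $G-e=G'-e'$. Therefore
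$$\operatorname{Var}f\le\frac m2\,\mathbb E(f(G)-f(G'))^2\le2m\operatorname{Var}(Df). \tag{11}$$

**Lemma 10.** $\operatorname{Var}Y=O(nd^2)$, and $(Y-\mathbb EY)/\sqrt{2nd^2}\Rightarrow\mathcal N(0,1)$.

*Proof.* Let $G_t$, $t\le m$, be the random graph process. Put $\delta_x=d_x(G_t)-2t/n$ and $Y_t=\sum_x\delta_x^2$. Then $\mathbb EY_t=(2+o(1))t$. Inequality (11), applied with $t$ edges, gives $\operatorname{Var}Y_t=O(nd^2)$.

If the next edge is $xy$, then $Y_{t+1}-Y_t=\zeta_t+2-4/n$, where $\zeta_t=2(\delta_x+\delta_y)$. Summing over non-edges gives
$$\mathbb E[\zeta_t\mid G_t]=-\frac{2Y_t}{N-t},\qquad
\mathbb E[\zeta_t^2\mid G_t]=\frac4{N-t}\Big((n-2)Y_t-\sum_{xy\in G_t}(\delta_x+\delta_y)^2\Big).$$
The last sum has expectation $O(md)$. Hence the sum of the conditional variances over $t<m$ is $(1+o_{\mathbb P}(1))\,8m^2/n$, and $8m^2/n=2nd^2$.

The sum of the conditional means has standard deviation $O(p\sqrt n\,d)=o(\sqrt n\,d)$. Finally, $\sum_t\mathbb E\zeta_t^4=O(md^2)=o(n^2d^4)$. The martingale central limit theorem, with Lyapunov's condition, completes the proof. ∎

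Write $\beta_m=\log\mathbb EX(G(n,m))=\log\big(|\mathcal F|(m)_s/(N)_s\big)$.

**Lemma 11.** We have
$$\operatorname{Var}\Big(\log W+\frac r{2d^2}Y\Big)=o(\sigma^2), \tag{12}$$
$$(\alpha_m-\beta_m)-(\alpha_{m-1}-\beta_{m-1})=(1+o(1))\frac{r^2n^3}{8m^3}. \tag{13}$$

*Proof.* Put $z=(1-\varepsilon)\mu_e$ and $\theta=s/m$. Then $D\log W=-\log(1-z)$, which always lies in $[0,20\log n]\subset[0,40d]$. By Proposition 4(a), $z\le C/d$ outside a rare event. Hence $D\log W=\mu_e+O(d^{-2})$ in $L^2$.

With the parameter $d$ held fixed, $DY=2(d_u+d_v-2d)-2$. Proposition 4(b) and (11) now bound the variance in (12) by $o(md^{-3})=o(\sigma^2)$.

Since $G-e$ is distributed as $G(n,m-1)$, the left side of (13) equals $\mathbb E[\log(1-\theta)-\log(1-z)]$. When $z\le C/d$,
$$\log(1-\theta)-\log(1-z)=\frac{z-\theta}{1-\theta}+\Big(\frac12+O(1/d)\Big)(z-\theta)^2.$$
By (1), $\mathbb Ez=(1-\varepsilon)(s-\mathbb EJ)/m=\theta+O(d^{-20})$. The variable $d_u+d_v-2$ is hypergeometric with mean $2d+O(1)$ and variance $(2+o(1))d$. So Proposition 4(b) gives $\mathbb E(z-\theta)^2=(2+o(1))r^2d^{-3}$. The left side of (13) is therefore $(1+o(1))r^2d^{-3}$, as claimed. ∎

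Since $\beta_m-\beta_{m-1}=-\log(1-s/m)$, we also obtain
$$\alpha_m-\alpha_{m-1}=(1+o(1))\,s/m. \tag{14}$$

## 7. Proofs of the theorems

We first pass from $W$ to $X$.

**Lemma 12.** For trees, suppose that $G$ is connected. For matchings and cycles, suppose that $G$ has minimum degree at least $r$, satisfies the bounds of Proposition 4(a), and has no two small vertices with a common neighbour. Then $X=(1-O(n^{-10}))W$.

*Proof.* We have $X/W=\mu(H\subseteq G)\ge1-J$. For trees, connectivity gives $\mathcal R_{xy}\le n$, so $J\le\varepsilon n^3$.

In the other cases, let $J_k$ be the contribution to $J$ of non-edges with exactly $k$ small ends. Then $J_0\le\varepsilon n^2$. Suppose that $H$ contains a non-edge $uv$ with $k\ge1$ small ends, where $u$ is small. Since $d_u\ge r$, there is $a\in N(u)$ with $ua\notin H$. There is an $H$-neighbour $b\notin\{u,v\}$ of $a$ such that
$$H'=H-uv-ab+ua+vb\in\mathcal F.$$
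For a matching, $b$ is the partner of $a$. For a cycle, orient it so that $u\to v$ and take $b$ to be the successor of $a$.

If $ab\notin G$ or $vb\in G$, then $w(H)\le\varepsilon w(H')$. Otherwise $w(H)=w(H')$, and $b$ is large because it shares the neighbour $a$ with $u$. In that case $H'$ contains the non-edge $vb$, which has $k-1$ small ends.

As $H'$ and $(u,v,a,b)$ determine $H$, we obtain $J_k\le n^4(\varepsilon+J_{k-1})$. Hence $J=O(\varepsilon n^{10})=O(n^{-10})$. ∎

The probability that two small vertices have a common neighbour is at most $n^3p^2e^{-1.8d}$. To see this, condition on the two edges and apply Chernoff's bound to the number of other edges at the two vertices. Under (T) this bound is $o(1)$, and whp $G$ is connected with minimum degree at least $r$ [1]. So, in $G(n,m)$ with (T) and $d\le n^{2/3}$,
$$\log X=\log W+O(n^{-10})\quad\text{whp}. \tag{15}$$

**Proof of Theorem 1.** Here $\sigma$ is bounded away from zero, and $(r/(2d^2))^2\cdot2nd^2=\sigma^2$. The expansion of $\log X$ and the normal limit follow from (12), (15) and Lemma 10.

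It remains to locate $\alpha_m$. Let $m'=\lfloor n^{8/5}\rfloor$. In $G(n,m')$, (12) and Lemma 10 give $\operatorname{Var}\log W=o(1)$, while Janson's theorem gives $X/\mathbb EX\to1$ in probability. With (15), this shows that $\alpha_{m'}-\beta_{m'}=o(1)$. Summing (13) gives
$$\alpha_m-\beta_m=o(1)-(1+o(1))\sum_{t=m+1}^{m'}\frac{r^2n^3}{8t^3}=-\Big(\frac12+o(1)\Big)\sigma^2.\qquad∎$$

**Proof of Theorem 2.** Let $m_0=\lfloor Np\rfloor$, and let $m$ be the number of edges. Whp $|m-m_0|\le\sqrt{m_0}\log n$, and Theorem 1 applies uniformly to these values of $m$. Since $\sigma^2/\tau^2=O(1/d)$, conditioning on $m$ gives $\log X=\alpha_m+o_{\mathbb P}(\tau)$. By (14),
$$\frac{\log X-\alpha_{m_0}}\tau=\frac{m-m_0}{\sqrt{Np}}+o_{\mathbb P}(1)\Rightarrow\mathcal N(0,1).$$
Expanding the falling factorials gives
$$\beta_{m_0}=\log(|\mathcal F|p^s)-\frac{\tau^2}2-(1+o(1))\frac{s^3}{6m_0^2}+O(1).$$
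Theorem 1 gives $\alpha_{m_0}=\beta_{m_0}-(1+o(1))r^2n^3/(16m_0^2)$. Finally,
$$\frac{s^3}{6m_0^2}+\frac{r^2n^3}{16m_0^2}\sim\Big(\frac23\Big(\frac sn\Big)^3+\frac{r^2}4\Big)\frac1{np^2}\sim\frac c{np^2}.$$
The $O(1)$ term can be dropped because $\tau\to\infty$. The last assertion holds because $\tau=\Theta(p^{-1/2})$. ∎

**Proof of Theorem 3.** Let $m^*$ be the first time at which $X>0$. By the classical hitting time theorems [1], whp $m^*$ is the first time at which the minimum degree is $r$. Consequently
$$\Gamma_n=2m^*/n-\log n-(r-1)\log\log n$$
has limiting distribution function $e^{-e^{-x}}$. In particular, whp $m^*$ lies between the two times $m_\pm=\lfloor\frac n2(\log n\pm2\log\log n)\rfloor$.

Exchanging one edge for another changes $\log W$ by $O(\log n)$. Azuma's inequality with edge exposure therefore gives $|\log W(G_m)-\alpha_m|\le n^{2/3}$ wop, simultaneously for all $m\in[m_-,m_+]$. Proposition 4(a) also holds simultaneously for these $m$.

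Whp no two vertices of degree below $2m_+/(100n)$ in $G_{m_-}$ have a common neighbour in $G_{m_+}$. This follows from the estimate preceding (15), after conditioning on the arrival times of the two edges. So Lemma 12 applies whp at time $m^*$, and $\log X^*=\alpha_{m^*}+O(n^{2/3})$.

By (14), $\alpha_{m^*}-\alpha_{m_1}=(\Gamma_n+o_{\mathbb P}(1))\,s/\log n$. Summing (13) as before gives $\alpha_{m_1}=\beta_{m_1}+O(n/\log^2n)$. Hence
$$\frac{\log n}s(\log X^*-\beta_{m_1})=\Gamma_n+o_{\mathbb P}(1).\qquad∎$$
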